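\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Cum}{\operatorname{Cum}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The onset of low-degree estimation in latent models:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
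Lower bounds against low-degree polynomials are a main source of evidence for statistical-computational gaps in estimation. They are usually proved for one model and one functional at a time, and their proofs do not tell whether they are tight. We give a two-sided criterion that holds for every signal distribution with finite moments, observed in Gaussian noise. Let $\tau_D$ be the growth rate of the operator norms of the flattened cumulant tensors of the signal. When the noise level is large compared to $\sqrt D\,\tau_D$, polynomials of degree $D$ estimate no function of the latent variables significantly better than a constant does, and the cumulant bound of Schramm and Wein is asymptotically an equality. When it is small compared to $\tau_D$, they estimate some function of the signal with vanishing relative error.

For exchangeable latent models with polynomially growing parameters, we deduce a dichotomy. On one side of a critical exponent, polynomials of polynomially large degree estimate nothing. On the other side, a polynomial of constant degree recovers a function of the latent variables of boundedly many indices. We compute the threshold in closed form for a family of tensor models that contains clustering, sparse clustering and biclustering.
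\end{abstract}

\section{Introduction}

Many high-dimensional estimation problems can be solved at signal levels where all known polynomial-time procedures fail. Clustering a Gaussian mixture with many groups is a typical case. A common way to support the existence of such a statistical-computational gap is to rule out a large class of algorithms. Polynomials of low degree (LD) in the observations form one such class. They do not capture every efficient algorithm \cite{Mao}, but they reproduce the best known thresholds in a long list of problems \cite{Hopkins,KWB,Wein}.

For detection in Gaussian noise, the performance of LD polynomials is described by a formula that is valid for every prior \cite{KWB}. The theory of estimation is less complete. Schramm and Wein \cite{SW} bound the correlation between a given functional and any LD polynomial by a sum of squared cumulants. Even, Giraud and Verzelen \cite{EGV} showed how to evaluate these cumulants in latent models, and obtained lower bounds for clustering, sparse clustering and biclustering. They point to a Jensen inequality in the argument of \cite{SW} as a major limitation, since its cost is not controlled. When the cumulant bound and the known algorithms disagree, it is unclear which of the two should be improved.

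This raises three questions. When is the cumulant bound tight? Which property of the prior decides whether LD polynomials can estimate anything? When they can, does a polynomial of constant degree, which is computable in polynomial time, already succeed?

\subsection{Our contributions}

{\bf A criterion for all priors.} We observe $Y=X+\sigma E$ in $\R^N$, where $E$ is standard Gaussian. Arrange the cumulants of $X$ of order $a+b$ in an $N^a\times N^b$ matrix $\kappa_{a|b}$, and set
\begin{equation}\label{eq:tau}
\tau_D=\max_{1\le a,b\le D}\left(\frac{\|\kappa_{a|b}\|_{\op}}{a!\,b!}\right)^{1/(a+b)}.
\end{equation}
Let $\cR_D\in[0,1]$ be the smallest relative mean squared error that a polynomial of degree $D$ achieves, over all functions of the latent variables. Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro}
\cR_D\le \frac{9\sigma^2}{\tau_D^2}\quad\text{always},\qquad\text{and}\qquad
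\cR_D\ge 1-\frac{8\tau_D^2}{\sigma^2}\quad\text{if }\sigma\ge 2\sqrt D\,\tau_D .
\end{equation}
No independence, symmetry or positivity is assumed, and the constants do not depend on $N$. The noise level at which LD estimation starts is thus determined within a factor of order $\sqrt D$. We call it the \emph{onset}.

When $\sigma\gg\sqrt D\,\tau_D$, we also show that the Jensen step of \cite{SW} loses only a factor $1+o(1)$, for every functional (Proposition~\ref{prop:SW}). At a slightly larger noise level, thresholding a polynomial does not help either (Theorem~\ref{thm:ptf}).

\smallskip
{\bf A dichotomy for latent models.} In an exchangeable latent model, the function that is recovered when $\sigma\ll\tau_D$ can be chosen \emph{local}. Like the indicator that two points share a cluster, it involves the latent variables of boundedly many indices (Theorem~\ref{thm:local}).

Suppose in addition that the dimensions, the numbers of groups and the sparsity levels are powers of a parameter $m$, and that $\sigma=m^\gamma$. Theorem~\ref{thm:dich} provides an exponent $\gamma^*$ with two properties. For $\gamma>\gamma^*$, polynomials of degree $m^\delta$ estimate nothing, for some $\delta>0$. For $\gamma<\gamma^*$, a polynomial of constant degree recovers a local function. In this whole class, the LD onset is therefore attained in polynomial time, up to an arbitrarily small power of $m$.

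\smallskip
{\bf Clustering, sparse clustering, biclustering and tensors.} Theorem~\ref{thm:kernel} computes $\tau_D$ when $X$ is a Gaussian core multiplied along each mode by independent latent vectors. For two or more latent modes, with sizes $n_s$, the onset is at
\[
\frac{\sigma^2}{\lambda^2}\ \approx\ \max_s\ (1\vee\theta_s\sqrt{n_s})\prod_{t\ne s}(1\vee\rho_t\sqrt{n_t}).
\]
Here $\lambda^2$ is the variance of the core, and $\theta_s$ and $\rho_s$ are the top eigenvalue and the trace of the covariance of the latent vectors of mode $s$. The thresholds of \cite{EGV} are instances of this formula and of its version for one latent mode. For the sign-symmetric priors, we find that they are exact onsets, up to logarithms, also in the regimes where \cite{EGV} have no matching algorithm. The one exception is plain clustering with fewer dimensions than groups, where we identify an additional term.

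\smallskip
{\bf What is not proved.} Our criterion says when \emph{some} function becomes estimable. A prescribed function may require more signal. This happens for the cluster labels in moderate dimension \cite{CV1,CV2}, and we do not characterize such later thresholds. Our bounds also lose powers of $D$, so they do not recover the exact constants of \cite{EGV,SohnWein}.

\subsection{Related literature}

\paragraph{LD lower bounds for estimation.} The cumulant method of \cite{SW} was developed for latent models in \cite{EGV}, and was combined with side information in \cite{Li}. Other approaches use dual certificates \cite{SohnWein,FuSohn} or almost orthonormal bases \cite{CGGV}. Carpentier and Verzelen \cite{CV1,CV2} used such ideas to obtain matching bounds for clustering in moderate and small dimension, under specific priors. In all these works, tightness is established by designing an estimator for the model at hand.

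The closest general result is due to Tsirkas, Wang and Zadik \cite{TWZ}. They relate the LD error for estimating $X$ to the annealed Franz--Parisi potential, in both directions. Their lower bound assumes that the low-order cumulants are nonnegative, and both directions assume regularity of the overlap distribution. We are not aware of an earlier two-sided criterion for arbitrary priors. The fact that one cumulant-based analysis can reach a sharp threshold was known for particular models \cite{SohnWein,EGV}.

\paragraph{Cumulants and Poincar\'e inequalities.} The quantity $1-\cR_D$ is an LD version of the squared maximal correlation, and we study it as the constant in a Poincar\'e-type inequality for polynomials. The Appell polynomials that we use are classical \cite{AT}. Iterating a Poincar\'e inequality along the derivatives of such polynomials is an idea that appears in \cite{KS}. Bounds on cumulants and on Appell polynomials are also central to the recent proofs of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL,BK}, which \cite{LZ} connects with Bayesian estimation. Those proofs concern log-concave measures and all test functions. The priors of interest here have no good Poincar\'e inequality, and the restriction on the degree is essential.

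\paragraph{Threshold functions.} Theorem~\ref{thm:ptf} rests on the slow growth of the derivatives of a polynomial at a Gaussian point. This fact comes from \cite{Kane,KM,OST}. It was applied to testing lower bounds in \cite{DKLP}.

\subsection{Organisation and notation}

Section~\ref{sec:general} states and proves the general criterion. Section~\ref{sec:exch} treats exchangeable latent models, and Section~\ref{sec:kernel} computes the onset for multiway clustering. Open questions are collected in Section~\ref{sec:discussion}. The appendix contains extensions to detection and to binary data, followed by the remaining proofs.

\paragraph{Notation.} The Euclidean norm of a vector or a tensor is $\|\cdot\|$, and $\|\cdot\|_{\op}$ is the operator norm. For a random variable, $\|\cdot\|_{L^q}$ is the $L^q$ norm. The space of real polynomials of degree at most $D$ on $\R^N$ is $\R_D$. The tensor $\nabla^a g$ collects the $N^a$ ordered partial derivatives of order $a$, and $\E\nabla^a g$ stands for $\E[\nabla^a g(X)]$. Standard facts on cumulants are recalled in Appendix~\ref{app:cum}.

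\section{A criterion for LD estimation}\label{sec:general}

\subsection{Low-degree framework}

Let $X$ be a non-constant random vector in $\R^N$ with finite moments of all orders. We observe $Y=X+\sigma E$, where $E\sim\mathcal N(0,I_N)$. A \emph{target} is a non-constant, square-integrable random variable $x$ such that $(x,X)$ is independent of $E$. Any non-constant, square-integrable function of the latent variables that generate $X$ is a target. We define
\[
MMSE_{\le D}(x)=\inf_{f\in\R_D}\E\big[(f(Y)-x)^2\big],\qquad
\cR_D=\inf_{x}\frac{MMSE_{\le D}(x)}{\Var(x)} .
\]
For a polynomial $g$, we also set
\begin{equation}\label{eq:energy}
\cE(g)=\sum_{a\ge1}\frac{\sigma^{2a}}{a!}\,\E\|\nabla^a g(X)\|^2 .
\end{equation}

\begin{lem}\label{lem:B}
The map $f\mapsto g=\E f(\cdot+\sigma E)$ is a bijection of $\R_D$, and $\E[(f(Y)-g(X))^2]=\cE(g)$. Moreover $\cR_D=1/(1+B)$, where $B\in(0,\infty)$ is the smallest constant such that
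\begin{equation}\label{eq:poincare}
\Var g(X)\le B\,\cE(g)\qquad\text{for all } g\in\R_D .
\end{equation}
\end{lem}

\begin{proof}
The map preserves the terms of highest degree, so it is bijective. The Hermite expansion of a polynomial $h$ gives $\Var h(E)=\sum_{a\ge1}\|\E[\nabla^a h(E)]\|^2/a!$. Applying this to $h=f(X+\sigma\,\cdot)$, conditionally on $X$, proves the first identity. In particular $\Var f(Y)=\Var g(X)+\cE(g)$. Since $\Cov(x,f(Y))=\Cov(x,g(X))$, we obtain
\begin{equation}\label{eq:corr}
\Var(x)-MMSE_{\le D}(x)=\sup_{g\in\R_D\text{ non-constant}}\ \frac{\Cov(x,g(X))^2}{\Var g(X)+\cE(g)} .
\end{equation}
The form $\cE$ is positive definite modulo constants, so $B$ is finite and is attained at some $g$. It is positive because $X$ is not constant. By Cauchy--Schwarz, \eqref{eq:corr} is at most $\Var(x)\,B/(1+B)$. Equality holds when $x=g(X)$ for the extremal $g$.
\end{proof}

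\subsection{Flattening the cumulants}

For $a,b\ge1$, let $\kappa_{a|b}$ be the matrix with entries
\[
\kappa_{a|b}\big((e_1,\dots,e_a),(e'_1,\dots,e'_b)\big)=\Cum(X_{e_1},\dots,X_{e_a},X_{e'_1},\dots,X_{e'_b}),
\]
and define $\tau_D$ by \eqref{eq:tau}. The number $\tau_1^2$ is the top eigenvalue of the covariance matrix of $X$, and $\tau_D$ is nondecreasing in $D$. Our main result is the following.

\begin{thm}\label{thm:main}
For every prior, every $\sigma>0$ and every $D\ge1$:
\begin{enumerate}
\item $\cR_D\le 9\sigma^2/\tau_D^2$;
\item if $\zeta:=4D\tau_D^2/\sigma^2\le1$, then $\cR_D\ge1-8\tau_D^2/\sigma^2$.
\end{enumerate}
\end{thm}

The first bound is achieved by a target $g(X)$ with $g\in\R_D$. By Lemma~\ref{lem:B}, this target and its estimator solve a generalized eigenvalue problem of size $N^{O(D)}$, whose entries are computed from the moments of $X$.

The proof compares two formal power series in variables $z,z'\in\R^N$. Any such series can be written uniquely as
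\[
F(z,z')=\sum_{a,b\ge0}\la z^{\otimes a},F_{a,b}\,z'^{\otimes b}\ra,
\]
where $F_{a,b}$ is symmetric in its $a$ row indices and in its $b$ column indices. For $t>0$, put
\[
|F|_t=\sum_{0\le a,b\le D}t^{a+b}\|F_{a,b}\|_{\op}.
\]
The coefficient $(FG)_{a,b}$ is the sum of the Kronecker products $F_{a',b'}\otimes G_{a-a',b-b'}$, multiplied on both sides by orthogonal projections on symmetric tensors. Hence
\begin{equation}\label{eq:submult}
|FG|_t\le|F|_t\,|G|_t .
\end{equation}
Let $\cM(z)=\sum_a\la z^{\otimes a},\E X^{\otimes a}\ra/a!$ be the formal moment generating function, and define
\[
H(z,z')=\frac{\cM(z+z')}{\cM(z)\cM(z')},\qquad \Psi=\log H .
\]
The series $H-1$ and $\Psi$ only have terms with $a,b\ge1$, and $\Psi_{a,b}=\kappa_{a|b}/(a!\,b!)$. The coefficients of $H$ describe the covariances of polynomials.

\begin{lem}\label{lem:var}
For all polynomials $g$ and $g'$,
\begin{equation}\label{eq:cov}
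\Cov(g(X),g'(X))=\sum_{a,b\ge1}\la\E\nabla^a g,\ H_{a,b}\,\E\nabla^b g'\ra .
\end{equation}
Consequently, every $g\in\R_D$ satisfies
\begin{equation}\label{eq:var}
\Var g(X)\le 2\max_{1\le a\le D}\ (2\tau_D)^{2a}\,\|\E\nabla^a g\|^2 .
\end{equation}
\end{lem}

\begin{proof}
By bilinearity, it is enough to check \eqref{eq:cov} on monomials, that is, on the formal series $g=e^{\la z,\cdot\ra}$ and $g'=e^{\la z',\cdot\ra}$. Then $\E\nabla^a g=\cM(z)z^{\otimes a}$. The right-hand side equals $\cM(z)\cM(z')(H-1)=\cM(z+z')-\cM(z)\cM(z')$, which is the left-hand side.

Take $t=1/(2\tau_D)$. By \eqref{eq:tau}, $|\Psi|_t\le(\sum_{a\ge1}2^{-a})^2=1$. So \eqref{eq:submult} gives $|H-1|_t\le e-1\le2$. Finally, \eqref{eq:cov} implies $\Var g(X)\le|H-1|_t\,\max_a t^{-2a}\|\E\nabla^a g\|^2$.
\end{proof}

For the opposite direction, we test \eqref{eq:poincare} on Appell polynomials. The map $g\mapsto(\E\nabla^a g)_{0\le a\le D}$ is triangular, hence a bijection from $\R_D$ onto sequences of symmetric tensors. For a tensor $u$ of order $a$, let $P_u$ be the polynomial such that $\E\nabla^aP_u$ is the symmetrization of $u$ and $\E\nabla^jP_u=0$ for all $j\ne a$, including $j=0$. Set $h_a=\|H_{a,a}\|_{\op}$, so that $h_0=1$.

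\begin{lem}\label{lem:appell}
Let $u$ and $u'$ be tensors of orders $a,b\ge1$.
\begin{enumerate}
\item $\E[P_u(X)P_{u'}(X)]=\la u,H_{a,b}u'\ra$. In particular $h_a=\max_{\|u\|=1}\Var P_u(X)$.
\item $P_u$ only involves the coordinates that occur in the support of $u$, and
\[
\cE(P_u)\le\|u\|^2\sum_{j=1}^a\frac{\sigma^{2j}}{j!}\,h_{a-j}.
\]
\item If $L>0$ and $h_a\le L^a$ for all $a\le D$, then $\tau_D^2\le9L$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim is \eqref{eq:cov}. For the second, we may assume that $u$ is symmetric, because symmetrization does not increase the norm. The definition of $P_u$ gives $\partial_{e_1}\cdots\partial_{e_j}P_u=P_{u(e_1,\dots,e_j,\cdot)}$. So $\partial_eP_u=0$ if $e$ does not occur in the support of $u$, and $\E\|\nabla^jP_u(X)\|^2\le h_{a-j}\|u\|^2$.

For the third claim, the first one and Cauchy--Schwarz give $\|H_{a,b}\|_{\op}\le\sqrt{h_ah_b}\le L^{(a+b)/2}$. With $t=1/(3\sqrt L)$, we get $|H-1|_t\le1/4$. By \eqref{eq:submult}, $|\Psi|_t\le-\log(1-1/4)<1$. Thus $\|\Psi_{a,b}\|_{\op}\le t^{-a-b}$ for $a,b\le D$, which means that $\tau_D\le3\sqrt L$.
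\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be as in Lemma~\ref{lem:B}. By \eqref{eq:poincare} and Lemma~\ref{lem:appell},
\[
h_a\le B\sum_{j=1}^a\frac{\sigma^{2j}}{j!}\,h_{a-j},\qquad 1\le a\le D.
\]
Let $L=\sigma^2/\log(1+1/B)$, so that $B(e^{\sigma^2/L}-1)=1$. By induction $h_a\le L^a$, and therefore $\tau_D^2\le9L$. Since $\log(1+1/B)\ge1/(1+B)=\cR_D$, the first claim follows.

For the second claim, Jensen's inequality gives $\|\E\nabla^ag\|^2\le a!\,\sigma^{-2a}\cE(g)$. With \eqref{eq:var}, this shows that $B\le2\max_{1\le a\le D}a!\,(4\tau_D^2/\sigma^2)^a$. As $a!\le D^{a-1}$ and $\zeta\le1$, the maximum is attained at $a=1$. Hence $\cR_D\ge1-B\ge1-8\tau_D^2/\sigma^2$.
\end{proof}

\subsection{Consequences in the hard regime}

For $\alpha\in\mathbb N^N$, let $\kappa_{x,\alpha}$ be the joint cumulant of $x$ and of $\alpha_e$ copies of each $X_e$. The bound of \cite{SW} reads $\Var(x)-MMSE_{\le D}(x)\le S_D(x)$, where
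\[
S_D(x)=\sum_{1\le|\alpha|\le D}\frac{\kappa_{x,\alpha}^2}{\alpha!\,\sigma^{2|\alpha|}} .
\]
The next proposition, proved in Appendix~\ref{app:SW}, provides the reverse inequality.

\begin{prop}\label{prop:SW}
If $\zeta=4D\tau_D^2/\sigma^2<1$, then every target satisfies
\[
\frac{1-\zeta}{1+\zeta}\,S_D(x)\ \le\ \Var(x)-MMSE_{\le D}(x)\ \le\ S_D(x).
\]
\end{prop}

Suppose that the cumulant bound is off by more than a factor $3$ for some target. Then $\zeta>1/2$. By Theorem~\ref{thm:main}, some function of $X$ can be estimated with relative error $\varepsilon$ once $\sigma^2$ is divided by $72D/\varepsilon$. In other words, a loss in the Jensen step always signals that something is close to being estimable.

A lower bound on the mean squared error does not by itself exclude procedures that threshold a polynomial. The next result excludes them, even for rare events such as two given points sharing a cluster. Its proof is in Appendix~\ref{app:ptf}.

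\begin{thm}\label{thm:ptf}
There is a numerical constant $C$ with the following property. Let $q\ge1$ be a power of two, and let $A$ be an event such that $(\mathbf 1_A,X)$ is independent of $E$ and $\P(A)\ge e^{-q}$. Then, for every $f\in\R_D$,
\[
\big|\P(f(Y)>0\mid A)-\P(f(Y)>0)\big|\le CD^2\left(\frac{q\,\tau_{qD}}{\sigma}\right)^{2/3}.
\]
\end{thm}

\section{Exchangeable latent models}\label{sec:exch}

\paragraph{Set-up.} The signal is now an array $(X_e)$ indexed by $e=(i_1,\dots,i_r)$. Each of the $r$ coordinates has a \emph{sort}, and an index of sort $s$ ranges over a set of size $n_s$. A rectangular matrix has two sorts, while a matrix of interactions within one population has a single sort.

We attach i.i.d.\ uniform variables $\xi_j$ to the tuples $j$ of at most $r$ indices. The empty tuple is allowed, and it carries the global parameters. We assume that $X_e$ is a fixed function of the variables $\xi_j$ attached to the tuples formed from the coordinates of $e$. The law of $(X,\xi)$ is then invariant under permutations within each sort. The priors of \cite{EGV} are all of this form.

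For a set $V$ of indices, let $\cF_V$ be the $\sigma$-field generated by the $\xi_j$ whose indices all lie in $V$. A target is \emph{$k$-local} if it is $\cF_V$-measurable for some $V$ with $|V|\le k$. For instance, the indicator that rows $1$ and $2$ have the same label is $2$-local.

\subsection{Templates and local targets}

Consider a list of $a$ \emph{left} entries and a list of $b$ \emph{right} entries. Their \emph{template} $T$ is the pattern of equalities between the indices of each sort, and $|T|=a+b$ is its size. The distinct indices are the \emph{vertices} of $T$. A vertex is \emph{shared} if it occurs in both lists. We write $v_s^\circ(T)$ for the number of unshared vertices of sort $s$.

By exchangeability, each entry of $\kappa_{a|b}$ or of $H_{a,b}$ depends only on its template. For any matrix $Q$ with this property, define the weight
\[
W_Q(T)=|Q(T)|\prod_s n_s^{v_s^\circ(T)/2}.
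\]

\begin{lem}\label{lem:template}
Let $k=a+b$. Then $\|Q\|_{\op}\le(rk)^{rk}\max_TW_Q(T)$. If $n_s\ge rk$ for all $s$, then also $\|Q\|_{\op}\ge(2rk)^{-rk/2}\max_TW_Q(T)$.
\end{lem}

\begin{proof}
Let $\mathbf 1_T$ be the $0/1$ matrix of the positions with template $T$. Each row sum is at most the product of the $n_s$ over the unshared right vertices. The same holds for column sums and unshared left vertices. So $\|Q(T)\mathbf 1_T\|_{\op}\le W_Q(T)$, and there are at most $(rk)^{rk}$ templates.

For the lower bound, give each vertex of $T$ its own set of $\lfloor n_s/(rk)\rfloor\ge n_s/(2rk)$ indices, these sets being disjoint. Fix the shared vertices, and let every other vertex range over its set. We obtain a family $\mathcal L$ of left lists and a family $\mathcal L'$ of right lists such that $Q$ equals $Q(T)$ on $\mathcal L\times\mathcal L'$. The normalized indicators $u$ and $u'$ of these families satisfy
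\begin{equation}\label{eq:rectangle}
|\la u,Qu'\ra|=|Q(T)|\sqrt{|\mathcal L||\mathcal L'|}\ge(2rk)^{-rk/2}\,W_Q(T).
\end{equation}
This proves the lower bound.
\end{proof}

Up to powers of $D$, computing $\tau_D$ is thus a maximization over templates. The lemma also allows us to localize the target of Theorem~\ref{thm:main}, as we show in Appendix~\ref{app:local}.

\begin{thm}\label{thm:local}
Assume that $n_s\ge2rD$ for all $s$. There is an $rD$-local target $x$ such that
\[
\frac{MMSE_{\le D}(x)}{\Var(x)}\le3\,(4rD)^{4rD}\left(\frac{10\,\sigma^2}{\tau_D^2}\right)^{1/(rD+1)}.
\]
\end{thm}

\subsection{Constant degree against polynomial degree}

We now let all the parameters grow as powers of an integer $m$.

\begin{definition}\label{def:power}
A \emph{power-law model} is a sequence of exchangeable latent arrays with $n_s=m^{d_s}$, for fixed integers $d_s\ge1$, that satisfies the following for some constant $C$. For each equality pattern of $k$ entries, the moment $\E[X_{e_1}\cdots X_{e_k}]$ is given by a fixed polynomial in $m$ and $1/m$, whose coefficients have absolute sum at most $(2k)^{Ck}$.
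\end{definition}

This class contains every array that is defined by a fixed formula of the following kind. Take finitely many independent tables, indexed by observed indices and by hidden indices, where each hidden index ranges over a set of size $m^c$ for some fixed integer $c$. The entries of a table are i.i.d., and they are standard Gaussian, random signs, Bernoulli of parameter $m^{-c}$, or uniform labels in a hidden index set. Labels enter the formula through indicators such as $\mathbf 1\{k_i=h\}$. Multiply table entries, sum over the hidden indices, and add finitely many such terms, with coefficients that are powers of $m$.

To check Definition~\ref{def:power} for such a formula, expand a product of $k$ entries and group the hidden indices by equality pattern. For a suitable $C$, there are at most $(2k)^{Ck}$ groups. In each one, the number of terms is a product of falling factorials of powers of $m$, with $O(k)$ factors in total. The expectation of a term is a power of $m$ times an integer of size at most $(2k)^{Ck}$.

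Hence the class includes the three models of \cite{EGV}, planted submatrices, hierarchical and overlapping clusterings, sparse tensor PCA, and products and contractions of Gaussian tensors of polynomial rank.

In a power-law model, the cumulant $\kappa(T)$ attached to a template is again a polynomial in $m$ and $1/m$. Let $\deg\kappa(T)$ be its largest exponent, with $\deg0=-\infty$, and set
\[
\gamma^*=\sup_T\ \frac{\deg\kappa(T)+\frac12\sum_sd_s\,v_s^\circ(T)}{|T|}.
\]

\begin{thm}\label{thm:dich}
Consider a power-law model with $\sigma=m^\gamma$.
\begin{enumerate}
\item If $\gamma>\gamma^*$, there is $\delta>0$ such that, for large $m$, all $D\le m^\delta$ and all targets $x$,
\[
MMSE_{\le D}(x)\ge(1-m^{-\delta})\Var(x).
\]
\item If $\gamma<\gamma^*$, there are constants $D$ and $\delta>0$ such that, for large $m$, some $rD$-local target satisfies $MMSE_{\le D}(x)\le m^{-\delta}\Var(x)$.
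\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:mobius}, a template of size $k$ satisfies $|\kappa(T)|\le k^k(2k)^{Ck}m^{\deg\kappa(T)}$. The upper bound of Lemma~\ref{lem:template} then gives $\tau_D\le(2D)^{C'}m^{\gamma^*}$ for all $D$, where $C'$ depends only on $C$ and $r$. The first claim follows from Theorem~\ref{thm:main}.

If $\gamma<\gamma^*$, fix a template $T$ whose ratio $\gamma'$ in the definition of $\gamma^*$ exceeds $\gamma$, and let $D=|T|$. As $m\to\infty$, the cumulant $\kappa(T)$ is equivalent to its leading term. The lower bound of Lemma~\ref{lem:template} gives $\tau_D\ge cm^{\gamma'}$ for some $c>0$. We conclude with Theorem~\ref{thm:local}.
\end{proof}

In particular, suppose that no constant degree recovers a local target at exponent $\gamma$. Then $\gamma\ge\gamma^*$, so polynomials of degree $m^\delta$ fail for all targets at every larger exponent. By Theorem~\ref{thm:ptf}, their signs fail as well, for all events of inverse polynomial probability.

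\section{Multiway sparse clustering}\label{sec:kernel}

\paragraph{Set-up.} Fix $r\ge1$, sizes $n_0\ge1$ and $n_1,\dots,n_r\ge2$, and let $N=n_0n_1\cdots n_r$. Mode $0$ indexes conditionally independent replicates. The modes $1,\dots,r$ carry latent vectors.

\begin{definition}\label{def:kernel}
Let $\nu_1,\dots,\nu_{n_0}$ be standard Gaussian tensors of order $r$, and let
\[
X_{i_0i_1\dots i_r}=\lambda\,\la\nu_{i_0},\ \xi^1_{i_1}\otimes\cdots\otimes\xi^r_{i_r}\ra ,
\]
where all the $\nu_i$ and $\xi_i^s$ are independent. Each mode $s\ge1$ is of one of two types.
\begin{itemize}
\item \emph{Mixture mode.} The $\xi_i^s$ are i.i.d.\ symmetric random vectors of a Euclidean space, with norm $0$ or $1$. With $S_s=\E[\xi_1^s(\xi_1^s)^T]\neq0$, we set $\rho_s=\tr S_s$, $\theta_s=\|S_s\|_{\op}$ and $\phi_s=\|S_s\|$.
\item \emph{Selection mode.} The vector $\xi_i^s$ is the $i$-th basis vector of $\R^{n_s}$, multiplied by a random sign and by a Bernoulli variable of parameter $\rho_s\in(0,1/2]$. We set $\theta_s=\phi_s=0$.
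\end{itemize}
\end{definition}

In both cases $\theta_s\le\phi_s\le\sqrt{\rho_s\theta_s}$ and $\theta_s\le\rho_s\le1$. When $\xi_i^s$ is a uniformly chosen signed basis vector of $\R^K$, the mode is split into $2K$ groups with pairwise opposite means, as in Definitions 2 and 3 of \cite{EGV}. Other laws give unequal group sizes, correlated means, mixed memberships or continuous latent positions. Define
\[
w_s=1\vee\rho_s\sqrt{n_s},\qquad\omega_s=1\vee\theta_s\sqrt{n_s},\qquad
\Lambda_s=\sqrt{n_0}\;\omega_s\prod_{t\in[r]\setminus\{s\}}w_t,
\]
and
\[
\Lambda=\max_{s\in[r]}\Lambda_s\quad\text{if }r\ge2,\qquad\qquad
\Lambda=\Lambda_1\vee\phi_1\sqrt{n_1}\quad\text{if }r=1 .
\]
We call the model \emph{non-degenerate} if $\rho_s\ge1/N$ for all $s$, and if $\P(|\la\xi_1^s,\xi_2^s\ra|\ge1/2)\ge N^{-3}$ for every mixture mode.

\subsection{LD lower bound and matching upper bound}

\begin{thm}\label{thm:kernel}
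There is a constant $C$, depending only on $r$, such that $\tau_D^2\le D^C\lambda^2\Lambda$ for all $D\ge2$. If the model is non-degenerate, then also $\tau_D^2\ge D^{-C}N^{-C/D}\lambda^2\Lambda$.
\end{thm}

We prove Theorem~\ref{thm:kernel} in Appendix~\ref{app:kernel}. Together with Theorem~\ref{thm:main}, it gives the following statement, after an increase of $C$.

\begin{cor}\label{cor:kernel}
Let $D\ge2$ and $\varepsilon\in(0,1)$. If $\lambda^2\Lambda\le\varepsilon D^{-C}\sigma^2$, then $\cR_D\ge1-\varepsilon$. If the model is non-degenerate and $\lambda^2\Lambda\ge\varepsilon^{-1}D^CN^{C/D}\sigma^2$, then $\cR_D\le\varepsilon$.
\end{cor}

For $D$ of order $\log N$, the onset is therefore at $\lambda^2\Lambda=\sigma^2$, up to powers of $\log N$. A constant degree reaches it up to an arbitrarily small power of $N$.

\subsection{The three clustering problems}

We take $K\le n$, $L\le p$ and $1\le\bar s\le p/2$, so that the three models below are non-degenerate.

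\paragraph{Clustering.} Take one mixture mode with $n$ points and $2K$ groups, and $n_0=p$. Then $\Lambda=\max(\sqrt p,\sqrt{np}/K,\sqrt{n/K})$. In terms of the separation $\bar\Delta^2=p\lambda^2/\sigma^2$, the onset is at
\[
\bar\Delta^2\approx\min\left(\sqrt p,\ \sqrt{\frac{pK^2}{n}},\ \sqrt{\frac{p^2K}{n}}\right).
\]
For $p\ge K$, this is the threshold of Theorem 3.1 in \cite{EGV}, which is proved there for the prior without signs. For $p<K$, the third term is smaller than the second. It marks the level at which the fluctuations of the second moments of the centers become visible.

\paragraph{Sparse clustering.} Take $n_0=1$, the same mixture mode, and a selection mode of size $p$ with $\rho=\bar s/p$. With $\bar\Delta^2=\bar s\lambda^2/\sigma^2$, the onset is at
\[
\bar\Delta^2\approx\min\left(\frac{\bar s}{\sqrt n},\ \sqrt p,\ \sqrt{\frac{pK^2}{n}}\right).
\]
This is the threshold of Theorem 4.1 in \cite{EGV}, under the same prior.

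\paragraph{Biclustering.} Take $n_0=1$ and two mixture modes, with $2K$ and $2L$ groups. Then $\Lambda=\max(\sqrt n,\sqrt p,\sqrt{np}/(K\wedge L))$. This is the first threshold of Theorem 5.1 in \cite{EGV}, again under the same prior.

\medskip
Below these thresholds, Corollary~\ref{cor:kernel} rules out every target, including the centers, their span and the active columns. Above them, some target is estimable. So no LD lower bound that applies to all targets can improve on them by more than logarithmic factors.

The formula also gives new thresholds. With unequal group probabilities $\pi_k$, one takes $\theta=\max_k\pi_k$ and $\phi^2=\sum_k\pi_k^2$. For a tensor of order $r\ge2$ with $n$ indices per mode, of which $\bar s$ on average are active and split into $2K$ groups, one gets
\[
\Lambda=\Big(1\vee\frac{\bar s}{K\sqrt n}\Big)\Big(1\vee\frac{\bar s}{\sqrt n}\Big)^{r-1}.
\]

\section{Discussion and Open Problems}\label{sec:discussion}

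Because Theorem~\ref{thm:main} holds for all priors, it also applies to the conditional law of $X$ given side information. To study a fixed target beyond the onset, one can reveal what has become estimable and compute $\tau_D$ again. We do not know when this procedure leads to the right threshold. The difficulty is that an estimable quantity, such as a moment tensor of the centers, may determine the target while no LD polynomial extracts the target from it.

Our notion of recovery is in mean square, so in general the recovered target may be carried by a very rare event. It would be useful to have a version of Theorem~\ref{thm:dich} for typical instances. It would also be interesting to know whether $\gamma^*$ can be computed from the formula that defines a power-law model, and for which models the onset is sharp at the level of constants.

\appendix

\section{Technical discussions}

\subsection{Comparison with detection}

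The norm $A_D$ of the degree-$D$ likelihood ratio of $Y$ against pure noise satisfies $A_D^2=\sum_{k=0}^D\|\E X^{\otimes k}\|^2/(k!\,\sigma^{2k})$, see \cite{KWB}. Let $\kappa_k$ be the cumulant tensor of order $k$, and set $\bar\tau_D=\max_{1\le k\le D}(\|\kappa_k\|/k!)^{1/k}$. We claim that
\[
A_D\ge\frac{\bar\tau_D}{3\sigma},\qquad\text{and}\qquad A_D^2\le1+\frac{16\,\bar\tau_D^2}{\sigma^2}\quad\text{if }4D\bar\tau_D^2\le\sigma^2 .
\]
To see this, use the submultiplicative norm $|F|_t=\sum_{k\le D}t^k\|F_k\|$ on series in $z$ alone. We may assume that $\bar\tau_D>0$, since otherwise $A_D=1$. For $1\le k\le D$, we have $\|\cM_k\|\le(A_D\sigma)^k$. At $t=1/(3A_D\sigma)$, this gives $|\cM-1|_t\le1/2$ and $|\log\cM|_t<1$, which is the first claim. At $t=1/(2\bar\tau_D)$, we have $|\log\cM|_t\le1$ and $|\cM-1|_t\le2$. Hence
\[
A_D^2-1=\sum_{k=1}^Dk!\,\sigma^{-2k}\|\cM_k\|^2\le4\max_{1\le k\le D}k!\,(4\bar\tau_D^2/\sigma^2)^k ,
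\]
which gives the second claim.

Detection is thus governed by the Euclidean norms of the cumulant tensors, and estimation by the operator norms of their flattenings. This describes, for every prior, the gap between LD detection and the onset of LD estimation.

\subsection{Extension to binary observations}

Suppose that, given $(x,X)$, the $Y_e$ are independent Bernoulli variables with parameters $X_e$, and that $\sigma_-^2\le X_e(1-X_e)\le\sigma_+^2$. Define $\tau'_D$ as in \eqref{eq:tau}, keeping only the rows and the columns of $\kappa_{a|b}$ that are indexed by lists without repetition. Then
\[
\cR_D\le\frac{9\sigma_+^2}{\tau_D'^2},\qquad\text{and}\qquad\cR_D\ge1-\frac{8\tau_D'^2}{\sigma_-^2}\quad\text{if }4D\tau_D'^2\le\sigma_-^2 .
\]
Indeed, we may take $f$ multilinear. Then $\E[f(Y)\mid X]=f(X)$, and
\[
\Var(f(Y)\mid X)=\sum_{S\ne\emptyset}(\partial_Sf(X))^2\prod_{e\in S}X_e(1-X_e).
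\]
The mean of this variance lies between the values of $\cE(f)$ at $\sigma_-$ and at $\sigma_+$. The proofs of Section~\ref{sec:general} now apply to series taken modulo all the $z_e^2$ and $z_e'^2$. Deleting rows and columns does not increase an operator norm, so \eqref{eq:submult} remains true. Moreover $P_u$ is multilinear when $u$ is supported on lists without repetition.

\subsection{On the prior without signs for sparse clustering}

Appendix A.3 of \cite{EGV} considers $X_{ij}=z_j\nu_{k_ij}$, with $\lambda^2=\bar\Delta^2\sigma^2/\bar s$. It shows that the cumulant bound breaks down when $\bar\Delta^2$ slightly exceeds $\bar sK/n$, and suggests that the Jensen step is responsible. Proposition~\ref{prop:SW} prompts us to look for something that is estimable at that level.

The active columns provide it. Given the labels and $z_j$, the statistic $n^{-1/2}\sum_iY_{ij}$ is centered Gaussian. Its variance is $\sigma^2$ if $z_j=0$, and at least $\sigma^2(1+n\bar\Delta^2/(\bar sK))$ if $z_j=1$. When $\bar\Delta^2\gg\bar sK\log(p)/n$, thresholding these statistics finds most of the active columns and no other column, with high probability. So this prior reveals its support at the level where the cumulant bound breaks down.

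\section{Background on cumulants}\label{app:cum}

Joint cumulants are multilinear. They vanish when their arguments split into two nonempty independent families. They are given by
\begin{equation}\label{eq:mobius}
\Cum(U_1,\dots,U_k)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{I\in\mathcal P}\E\prod_{i\in I}U_i ,
\end{equation}
where $\mathcal P$ ranges over the partitions of $[k]$. We have $\sum_{\mathcal P}(|\mathcal P|-1)!\le k^k$. The law of total cumulance \cite{Brillinger} states that
\[
\Cum(U_1,\dots,U_k)=\sum_{\mathcal P}\Cum\big(\Cum((U_i)_{i\in I}\mid Z):I\in\mathcal P\big).
\]

\section{Proofs for the hard regime}

\subsection{Proof of Proposition~\ref{prop:SW}}\label{app:SW}

Let $\kappa_{x,a}$ be the tensor of the cumulants $\Cum(x,X_{e_1},\dots,X_{e_a})$, so that $S_D(x)=\sum_{a=1}^D\|\kappa_{x,a}\|^2/(a!\,\sigma^{2a})$. As formal series, $\E[xe^{\la z,X\ra}]=\cM(z)\sum_{a\ge0}\la\kappa_{x,a},z^{\otimes a}\ra/a!$. For $g\in\R_D$, write $u_a=\E\nabla^ag$. Arguing as for \eqref{eq:cov}, we obtain
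\[
\Cov(x,g(X))=\sum_{a=1}^D\frac{\la\kappa_{x,a},u_a\ra}{a!}.
\]
Let $J(g)=\sum_{a=1}^D\sigma^{2a}\|u_a\|^2/a!$. The $u_a$ range over all symmetric tensors, so $S_D(x)=\sup_g\Cov(x,g(X))^2/J(g)$. Next,
\[
\Var g(X)+\cE(g)-J(g)=\sum_{a\ge0}\frac{\sigma^{2a}}{a!}\,\E\|\nabla^ag(X)-u_a\|^2\ge0 .
\]
We apply \eqref{eq:var} to each coordinate of $\nabla^ag$, and we use $(a+j)!/a!\le D^j$ for $a+j\le D$. The last sum is then at most
\[
2\sum_{a\ge0}\sum_{j\ge1}\frac{\sigma^{2a}}{a!}(2\tau_D)^{2j}\|u_{a+j}\|^2\le2J(g)\sum_{j\ge1}\zeta^j=\frac{2\zeta}{1-\zeta}\,J(g).
\]
The proposition follows from \eqref{eq:corr}. \qed

\subsection{Proof of Theorem~\ref{thm:ptf}}\label{app:ptf}

We first extend \eqref{eq:var} to higher moments.

\begin{lem}\label{lem:moment}
Let $q\ge1$ be a power of two, let $g\in\R_d$ satisfy $\E g(X)=0$, and let $\tau\ge\tau_{qd}$. Then
\[
\|g(X)\|_{L^{2q}}^2\le3\sum_{a=1}^d(4q\tau)^{2a}\|\E\nabla^ag\|^2 .
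\]
\end{lem}

\begin{proof}
Let $R=4q\tau$, and consider the vector-valued polynomial $G=(R^a\nabla^ag)_{0\le a\le d}$. It satisfies $\|\nabla^jG\|\le R^{-j}\|G\|$ pointwise, and $\|\E\nabla^jG\|\le R^{-j}\|\E G\|$. Summing \eqref{eq:var} over the coordinates of $G$ gives
\[
\E\|G\|^2\le\Big(1+2\sum_{j\ge1}4^{-j}\Big)\|\E G\|^2=\tfrac53\|\E G\|^2 .
\]
For $k\le q$, the Leibniz rule gives $\|\nabla^j(G^{\otimes k})\|\le(k/R)^j\|G\|^k$. The polynomial $G^{\otimes k}$ has degree at most $qd$, and $2\tau k/R\le1/2$. Summing \eqref{eq:var} over its coordinates, we get $\E\|G\|^{2k}\le\frac53(\E\|G\|^k)^2$. We apply this with $k=2,4,\dots,q$ and obtain
\[
(\E\|G\|^{2q})^{1/q}\le(5/3)^{1+1/2+1/4+\cdots}\,\|\E G\|^2\le3\|\E G\|^2 .
\]
It remains to use $|g|\le\|G\|$.
\end{proof}

The next lemma is known \cite{Kane,KM,OST}. We include a proof in our normalization.

\begin{lem}\label{lem:growth}
Let $h\in\R_D$ be nonzero and let $M>0$. With probability at least $1-2880D^3/M$, we have $h(E)\ne0$ and $\|\nabla^ah(E)\|\le M^a|h(E)|$ for all $a\ge1$.
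\end{lem}

\begin{proof}
By a union bound over $P=\nabla^ah$ with $0\le a<D$, it suffices to show that every vector-valued polynomial $P$ of degree at most $D$ satisfies
\[
\P(\|\nabla P(E)\|>M\|P(E)\|)\le2880D^2/M .
\]
Let $E'$ and $Z$ be independent standard Gaussian vectors, and let $\psi(\vartheta)=\la Z,P(E\cos\vartheta+E'\sin\vartheta)\ra$. The law of $(\psi(\vartheta),\psi'(\vartheta))$ does not depend on $\vartheta$.

The function $e^{iD\vartheta}\psi(\vartheta)$ is a polynomial of degree at most $2D$ in $e^{i\vartheta}$. If it is nonzero, with roots $z_j$, then $|\psi'/\psi|\le D+\sum_j|e^{i\vartheta}-z_j|^{-1}$. For $t\ge2D$, the inequality $|\psi'|>t|\psi|$ forces $e^{i\vartheta}$ to lie within $4D/t$ of a root. This holds on a fraction at most $8D^2/t$ of the circle. Hence $\P(|\psi'(0)|>t|\psi(0)|)\le8D^2/t$, a bound that is trivial for $t<2D$.

Given $E$, the variable $\psi(0)$ is centered with variance $\|P(E)\|^2$. The variable $\psi'(0)$ has second moment $\|\nabla P(E)\|^2$ and fourth moment at most $9\|\nabla P(E)\|^4$. By the Paley--Zygmund and Chebyshev inequalities, we have both $|\psi'(0)|\ge\|\nabla P(E)\|/2$ and $|\psi(0)|\le6\|P(E)\|$ with conditional probability at least $1/16-1/36>1/30$. Taking $t=M/12$ completes the proof.
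\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptf}]
We may assume that $f\ne0$. Then $h(y)=\E f(X+\sigma y)$ is a nonzero element of $\R_D$. Put
\[
\varepsilon=q\tau_{qD}/\sigma,\qquad M=D\varepsilon^{-2/3},\qquad\beta=4\varepsilon M=4D\varepsilon^{1/3}.
\]
If $\beta>1/2$, the claim is trivial for $C\ge64$. Assume that $\beta\le1/2$, and fix a value $y$ of $E$ for which the conclusion of Lemma~\ref{lem:growth} holds.

The polynomial $g=f(\cdot+\sigma y)-h(y)$ satisfies $\E g(X)=0$ and $\|\E\nabla^ag\|\le(M/\sigma)^a|h(y)|$. By Lemma~\ref{lem:moment}, $\|g(X)\|_{L^{2q}}^2\le4\beta^2h(y)^2$. H\"older's inequality and $\P(A)\ge e^{-q}$ then give $\E[g(X)^2\mid A]\le4e\beta^2h(y)^2$. So, conditionally on $A$, the signs of $f(X+\sigma y)$ and $h(y)$ differ with probability at most $4e\beta^2$. Since $E$ is independent of $(\mathbf 1_A,X)$,
\[
|\P(f(Y)>0\mid A)-\P(h(E)>0)|\le\frac{2880D^3}{M}+4e\beta^2=(2880+64e)\,D^2\varepsilon^{2/3}.
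\]
The same bound holds without conditioning, and the triangle inequality concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{app:local}

Let $L=\tau_D^2/10$ and $\varepsilon=\sigma^2/L$. We may assume that $\varepsilon\le1$, since the claim is trivial otherwise. Set $M=\varepsilon^{-1/(rD+1)}\ge1$ and $A=(4rD)^{2rD}$. For $k\le2D$, both $(rk)^{rk}$ and $(2rk)^{rk/2}$ are at most $A$.

\paragraph{Choice of the order.} By the third claim of Lemma~\ref{lem:appell}, there is a smallest $a\in[1,D]$ such that $h_a>L^a$. Then $h_{a-j}\le h_aL^{-j}$ for $1\le j\le a$. By the second claim of the same lemma, every unit tensor $u$ of order $a$ satisfies
\begin{equation}\label{eq:locnoise}
\cE(P_u)\le(e^\varepsilon-1)h_a\le2\varepsilon h_a .
\end{equation}

\paragraph{Choice of the template.} Write $W(\cdot)$ for the weights of the matrix $H_{a,a}$, and let $\mathrm{sh}(T)\le rD$ be the number of shared vertices of $T$. Choose $T$ that maximizes $W(T)M^{\mathrm{sh}(T)}$. By Lemma~\ref{lem:template} and by maximality,
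\begin{equation}\label{eq:locmax}
h_a\le AM^{rD}\,W(T),\qquad\text{and}\qquad W(T')\le W(T)/M\quad\text{if }\mathrm{sh}(T')>\mathrm{sh}(T).
\end{equation}
In particular $W(T)>0$.

\paragraph{Choice of the target.} Take $\mathcal L,\mathcal L',u,u'$ as in \eqref{eq:rectangle}, and let $V$ be the fixed set of shared indices. The polynomials $P_u(X)$ and $P_{u'}(X)$ involve two sets of indices whose intersection is $V$. They are therefore independent given $\cF_V$, and
\[
\frac{W(T)}{A}\le|\E[P_uP_{u'}]|\le\big\|\E[P_u\mid\cF_V]\big\|_{L^2}\,\big\|\E[P_{u'}\mid\cF_V]\big\|_{L^2}.
\]
After exchanging the two sides if necessary, the centered variable $x=\E[P_u(X)\mid\cF_V]$ satisfies $\Var(x)\ge W(T)/A$. It is an $rD$-local target.

\paragraph{Error of the estimator.} For a list $\mathbf e\in\mathcal L$, let $P_{\mathbf e}$ be the Appell polynomial of the corresponding basis tensor. Then $P_u=|\mathcal L|^{-1/2}\sum_{\mathbf e\in\mathcal L}P_{\mathbf e}$. Two lists of $\mathcal L$ differ by a permutation of the indices that fixes $V$. So $\E[P_{\mathbf e}\mid\cF_V]$ does not depend on $\mathbf e$. Let $\mu\ge0$ be its second moment, so that $\E[x^2]=|\mathcal L|\mu$. We have
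\[
\E[P_u^2]=\frac1{|\mathcal L|}\sum_{\mathbf e,\mathbf e'\in\mathcal L}H_{a,a}(\mathbf e,\mathbf e').
\]
If $\mathbf e$ and $\mathbf e'$ have no common index outside $V$, then $H_{a,a}(\mathbf e,\mathbf e')=\mu$ by conditional independence. These pairs contribute at most $|\mathcal L|\mu$. Every other pair has a template $T'$ with $\mathrm{sh}(T')>\mathrm{sh}(T)$. The pairs with a given template $T'$ contribute $H_{a,a}(T')\la u,\mathbf 1_{T'}u\ra\le W(T')$. By \eqref{eq:locmax},
\[
\E[(P_u(X)-x)^2]=\E[P_u^2]-\E[x^2]\le AW(T)/M .
\]
By \eqref{eq:locnoise} and \eqref{eq:locmax}, we also have $\cE(P_u)\le2\varepsilon AM^{rD}W(T)=2AW(T)/M$. Let $f$ correspond to $g=P_u$ in Lemma~\ref{lem:B}. Then
\[
\E[(f(Y)-x)^2]=\cE(P_u)+\E[(P_u(X)-x)^2]\le\frac{3AW(T)}{M}\le\frac{3A^2}{M}\Var(x).
\]
This is the announced bound. \qed

\section{Proof of Theorem~\ref{thm:kernel}}\label{app:kernel}

\subsection{Moments of the latent vectors}

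Fix a mode $s\ge1$ and drop it from the notation. For a multigraph $\Gamma$ on the indices, let $t(\Gamma)=\E\prod_{\{i,j\}\in\Gamma}\la\xi_i,\xi_j\ra$, the product being over the edges. Loops are allowed and count twice in the degree. We use the convention $0^0=1$.

\begin{lem}\label{lem:graph}
Let $\Gamma$ be connected, with $v$ vertices and at least one edge. If $v=1$, then $t(\Gamma)=\rho$. If $v\ge2$, then $|t(\Gamma)|\le\phi^2\theta^{v-2}\le\rho\,\theta^{v-1}$.
\end{lem}

\begin{proof}
The case $v=1$ is clear, and so is the case of a selection mode. If some degree is odd, then $t(\Gamma)=0$ by symmetry. Otherwise $\Gamma$ has no bridge. We prove the bound for all connected bridgeless multigraphs without loops, allowing an extra factor $\chi_i(\xi_i)$ with $|\chi_i|\le1$ at each vertex. These factors absorb the loops. As in \cite{MS}, we write the expectation as a product of operators.

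Each block of $\Gamma$ is either $2$-connected, or made of two vertices joined by at least two edges. Given an edge $\{o,o'\}$ of a block, its vertices can be ordered from $o$ to $o'$ so that every other vertex has both an earlier and a later neighbor. This is the $st$-numbering of \cite{LEC}. Orient the edges forward. To a vertex $i$ with $a$ incoming and $b$ outgoing edges, associate the operator
\[
O_i=\E\big[\chi_i(\xi)\,\xi^{\otimes b}(\xi^{\otimes a})^T\big].
\]
Integrating over $\xi_i$ amounts to applying $O_i$ to the incoming edges of $i$, and the identity to the other pending edges. For $a\ge1$, we have $\E[\xi^{\otimes a}(\xi^{\otimes a})^T]\preceq S\otimes I$. By Cauchy--Schwarz, $\|O_i\|_{\op}\le\theta$ whenever $a,b\ge1$.

Suppose that $\Gamma$ is a single block. Then $o$ and $o'$ have degree at least $2$. They contribute vectors of squared norm at most $\E\la\xi_1,\xi_2\ra^2=\phi^2$, and each other vertex contributes a factor at most $\theta$. This proves the bound.

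Otherwise, choose a leaf block, with cut vertex $o$ and $v'$ other vertices. Fix $\xi_o$, orient the block as above, and reverse one edge $\{o,o'\}$. Each of the $v'$ vertices now has $a,b\ge1$. The product of their operators is applied to a tensor power of $\xi_o$ and then paired with $\xi_o$. The result is a function of $\xi_o$ bounded by $\theta^{v'}$. We factor out $\theta^{v'}$, absorb the rest into $\chi_o$, and conclude by induction on the number of blocks.
\end{proof}

\subsection{Upper bound on $\tau_D$}

The array $X$ is exchangeable in each of its $r+1$ modes. Fix a template $T$ of size $k$. We start as in Theorem 2.5 of \cite{EGV}. Given the latent vectors, $X$ is centered Gaussian. By the law of total cumulance, $\kappa(T)=0$ for odd $k$. For $k=2\ell$,
\[
\kappa(T)=\lambda^{2\ell}\sum_\pi C_\pi,\qquad
C_\pi=\Cum\Big(\prod_{s=1}^r\la\xi^s_{e_s},\xi^s_{e'_s}\ra:\ \{e,e'\}\in\pi\Big).
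\]
Here $\pi$ ranges over the pairings of the $k$ entries such that paired entries have the same index in mode $0$. There are at most $k^\ell$ of them. We will show that
\begin{equation}\label{eq:goal}
|C_\pi|\prod_{s=0}^rn_s^{v_s^\circ(T)/2}\le\ell^\ell\Lambda^\ell .
\end{equation}
Lemma~\ref{lem:template} then gives $\|\kappa_{a|b}\|_{\op}\le((r+1)k)^{(r+1)k}k^k(\lambda^2\Lambda)^{k/2}$. Since $k\le2D$, this is the first claim of the theorem.

\paragraph{Structure of a nonzero term.} Assume that $C_\pi\ne0$. For $s\ge1$, let $\Gamma_s$ be the multigraph on the vertices of mode $s$ that has one edge $\{e_s,e'_s\}$ for each pair. Let $v_s$ and $c_s$ be its numbers of vertices and of connected components. Changing the sign of one latent vector shows that all degrees are even. In particular $v_s\le\ell$.

Let $\mathcal I$ be the bipartite graph that joins each pair to the component containing it in each $\Gamma_s$. It has $\ell+\sum_sc_s$ nodes and $r\ell$ edges. It is connected, since otherwise the arguments of $C_\pi$ would split into independent families. Hence
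\begin{equation}\label{eq:connect}
\sum_{s=1}^r(\ell-c_s)\ge\ell-1,\quad\text{with strict inequality if $\mathcal I$ has a cycle.}
\end{equation}

\paragraph{Size of a nonzero term.} Expand $C_\pi$ by \eqref{eq:mobius}. In each term, the edges of $\Gamma_s$ are divided into connected pieces, and mode $s$ contributes the product of $t(\cdot)$ over these pieces. By Lemma~\ref{lem:graph}, a piece with $v'$ vertices contributes at most $\rho_s^{v'}(\theta_s/\rho_s)^{v'-1}$ in absolute value. Over all pieces, the numbers $v'$ add up to at least $v_s$, and the numbers $v'-1$ add up to at least $v_s-c_s$. Therefore
\begin{equation}\label{eq:Cpi}
|C_\pi|\le\ell^\ell\prod_{s=1}^r\rho_s^{c_s}\theta_s^{v_s-c_s}.
\end{equation}

We now include the factors $\sqrt{n_s}$ of the unshared vertices. A component of $\Gamma_s$ with $v'$ vertices contributes at most $w_s\omega_s^{v'-1}$. It contributes at most $\omega_s^{v'-1}$ if it contains a shared vertex. Let $c'_s\le c_s$ be the number of components without a shared vertex. As $\omega_s\ge1$ and $v_s-c_s\le\ell-c'_s$, mode $s$ contributes at most $w_s^\ell(\omega_s/w_s)^{\ell-c'_s}$.

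Call a pair \emph{crossing} if it has one left and one right entry, and let $j$ be the number of crossing pairs. Each unshared index of mode $0$ carries a non-crossing pair, so $v_0^\circ\le\ell-j$. Let $\eta=\max_s\omega_s/w_s\le1$, and note that $\max_s\Lambda_s=\eta\sqrt{n_0}\prod_sw_s$. The left-hand side of \eqref{eq:goal} is at most
\[
\ell^\ell\Big(\sqrt{n_0}\prod_{s=1}^rw_s\Big)^\ell\eta^{\sum_s(\ell-c'_s)} .
\]
So \eqref{eq:goal} holds as soon as $\sum_s(\ell-c'_s)\ge\ell$. By \eqref{eq:connect}, this is the case when some mode $s\ge1$ has a shared vertex.

\paragraph{The case without shared vertex.} Suppose now that no mode $s\ge1$ has a shared vertex. Every vertex of $\Gamma_s$ is then a left or a right vertex, and the crossing pairs are exactly the edges between the two kinds. There is at least one crossing pair, because $\mathcal I$ is connected and both sides are nonempty. Since all degrees are even, each component contains an even number of crossing edges.

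If $r\ge2$, the crossing pairs and the components that contain them span a subgraph of $\mathcal I$ with minimum degree at least $2$. So $\mathcal I$ has a cycle, and \eqref{eq:goal} follows from \eqref{eq:connect}.

If $r=1$, then $\Gamma_1$ is connected, $v_1\ge2$ and $j\ge2$. In each term of the expansion of $C_\pi$, some piece has at least two vertices. Using the bound $\phi_1^2\theta_1^{v'-2}$ for that piece improves \eqref{eq:Cpi} to $|C_\pi|\le\ell^\ell\phi_1^2\theta_1^{v_1-2}$. The left-hand side of \eqref{eq:goal} is then at most
\[
\ell^\ell\,(\phi_1^2n_1)\,\omega_1^{v_1-2}\,n_0^{(\ell-2)/2}\le\ell^\ell\,(\phi_1^2n_1)\,\Lambda_1^{\ell-2}\le\ell^\ell\Lambda^\ell .
\]
This proves \eqref{eq:goal} in all cases.

\subsection{Lower bound on $\tau_D$}

We apply \eqref{eq:var} and Lemma~\ref{lem:moment} to three polynomials. Fix a mode $s\ge1$. We write the entries as $X_{iJ}$, where $i$ is the index of mode $s$ and $J$ collects the other indices. Let $\Lambda_s^\circ=\Lambda_s/\omega_s$.

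\paragraph{Products of two slices.} Call a mode $t\ge1$ \emph{sparse} if $t\ne s$ and $\rho_t\sqrt{n_t}<1$. Let $\mathcal J$ be the set of the $J$ whose coordinates in the sparse modes are all equal to $1$. Put $i'=2$ if $s$ is a mixture mode, and $i'=1$ if it is a selection mode. Define
\[
g(X)=\sum_{J\in\mathcal J}X_{1J}X_{i'J},\qquad
\chi=\la\xi_1^s,\xi_{i'}^s\ra\prod_{t\text{ sparse}}\|\xi_1^t\|^2 .
\]
Given the latent vectors that appear in $\chi$, the mean of $g(X)$ is $\lambda^2\sqrt{|\mathcal J|}\,\Lambda_s^\circ\,\chi$. For a mixture mode, $\E\chi=0$. For a selection mode, $\chi$ is a Bernoulli variable of parameter at most $1/2$. In both cases, non-degeneracy gives $|\chi-\E\chi|\ge1/2$ with probability at least $N^{-r-2}$.

Moreover $\E\nabla g=0$ and $\|\nabla^2g\|^2\le4|\mathcal J|$. Let $q$ be the largest power of two such that $q\le D/2$. Jensen's inequality and Lemma~\ref{lem:moment} give
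\[
\tfrac12N^{-(r+2)/(2q)}\lambda^2\sqrt{|\mathcal J|}\,\Lambda_s^\circ\le\|g(X)-\E g(X)\|_{L^{2q}}\le2\sqrt3\,(4q\tau_D)^2\sqrt{|\mathcal J|}.
\]
Since $D/4<q\le D/2$, we obtain
\begin{equation}\label{eq:low1}
\tau_D^2\ge\frac{N^{-2(r+2)/D}}{28D^2}\,\lambda^2\Lambda_s^\circ\qquad\text{for every }s\in[r].
\end{equation}

\paragraph{Energy of one replicate.} Suppose that $r=1$ and $\phi_1>0$, and take $g(X)=\sum_iX_{i1}^2$. Then $\E[g(X)\mid\nu_1]=\lambda^2n_1\la\nu_1,S_1\nu_1\ra$, whose variance is $2\lambda^4n_1^2\phi_1^2$. By \eqref{eq:var}, $\Var g(X)\le8n_1(2\tau_D)^4$. Hence
\begin{equation}\label{eq:low2}
\tau_D^2\ge\lambda^2\phi_1\sqrt{n_1}/8 .
\end{equation}

\paragraph{Paths.} It remains to compare $\tau_D^2$ with $\lambda^2\Lambda_s$. The bounds \eqref{eq:low1} and \eqref{eq:low2} suffice in three cases:
\begin{itemize}
\item if $\omega_s\le D$, then $\Lambda_s\le D\Lambda_s^\circ$;
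\item if $w_t\le D$ for some $t\in[r]\setminus\{s\}$, then $\Lambda_s\le D\Lambda_t^\circ$;
\item if $r=1$, $\omega_1>D$ and $n_0\le D^2$, then $\Lambda_1\le D\phi_1\sqrt{n_1}$.
\end{itemize}
In the remaining case, $s$ is a mixture mode, $\theta_s^2\ge1/n_s$, and $\Lambda_s^2=N\theta_s^2\prod_{t\in[r]\setminus\{s\}}\rho_t^2$. Moreover $n_t>D^2$ for all $t\ge1$, and $n_0>D^2$ if $r=1$. We use a layered version of the self-avoiding walks of \cite{HS}.

Let $\ell=\lfloor D/2\rfloor$. In each mode $t$ with $n_t>D^2$, choose disjoint sets $I^t_1,\dots,I^t_\ell$ of $\lceil n_t/D\rceil$ indices, none of which contains $1$ or $2$. If $n_0\le D^2$, take $I_h^0=[n_0]$ for all $h$. Define
\[
g(X)=\sum\ \prod_{h=1}^\ell X_{i_{h-1}J_h}X_{i_hJ_h},
\]
where $i_0=1$ and $i_\ell=2$, and where the sum runs over $i_h\in I_h^s$ for $0<h<\ell$ and over $J_h\in\prod_{t\ne s}I_h^t$ for $1\le h\le\ell$. This is a sum of $\Pi$ distinct multilinear monomials, with $\Pi\ge n_s^{-1}(N/D^{r+1})^\ell$.

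The factors of a monomial are the edges of a path with nodes $i_0,J_1,i_1,\dots,J_\ell,i_\ell$. Any nonempty set of these edges has a node of degree one. If this node is $i_h$, change the sign of $\xi^s_{i_h}$. If it is $J_h$, choose a mode $t\ne s$ with $n_t>D^2$, and change the sign of the variable that $J_h$ selects in this mode, namely a vector $\xi^t$ if $t\ge1$ or a tensor $\nu$ if $t=0$. In both cases the product over the chosen edges changes sign, so it has mean zero. Hence $\E\nabla^ag=0$ for $a<2\ell$, and \eqref{eq:var} gives
\begin{equation}\label{eq:pathup}
\E[g(X)^2]\le2\,(2\tau_D)^{4\ell}\,(2\ell)!\;\Pi .
\end{equation}

Next, multiply a monomial by $\la\xi_1^s,\xi_2^s\ra$ and compute its mean by Wick's formula. For each pairing, the multigraph in each mode $t\ge1$ is $2$-regular. A cycle of length $h$ contributes $\tr(S_t^h)$ in a mixture mode, and $\rho_t\mathbf 1\{h=1\}$ in a selection mode. So all pairings contribute nonnegative terms. The pairing that matches the two factors of each $J_h$ contributes $\lambda^{2\ell}\tr(S_s^{\ell+1})\prod_{t\in[r]\setminus\{s\}}\rho_t^\ell$. As $|\la\xi_1^s,\xi_2^s\ra|\le1$, Cauchy--Schwarz yields
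\[
\E[g(X)^2]\ge\Pi^2\,\lambda^{4\ell}\,\theta_s^{2\ell+2}\prod_{t\in[r]\setminus\{s\}}\rho_t^{2\ell}.
\]
We compare this with \eqref{eq:pathup}, using $(2\ell)!\le D^{2\ell}$ and $\theta_s^2/n_s\ge N^{-2}$. We get
\[
(2\tau_D)^4\ge(2N^2)^{-1/\ell}\,D^{-r-3}\,\lambda^4\Lambda_s^2 .
\]
Since $\ell\ge D/3$, this bound, together with \eqref{eq:low1} and \eqref{eq:low2}, proves the second claim of Theorem~\ref{thm:kernel}. \qed

\end{document}
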